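\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathfrak F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\title[Sharp rates for stochastic $p$-Laplace systems]{Sharp rates for the space-time approximation of stochastic $p$-Laplace systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We analyse the implicit Euler finite element scheme for stochastic $p$-Laplace systems on arbitrary deterministic time grids. The error is measured at the grid points in the natural quasi-norm. On convex polyhedra, under assumptions on the data alone, we obtain order one in space and order $\frac12$ in time if $p\ge2$ or the operator is non-singular. For the singular $p$-Laplacian, $1<p<2$, the order in time is $\frac p4$, and in general no method which samples the Wiener process on the grid has a higher order. In particular, the time regularity assumed in earlier error analyses can fail for every $p<2$. For $p<\frac43$ it fails even for trigonometric noise on an interval.
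\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the numerical approximation of the system
\begin{equation}\label{eq:spde}
\begin{cases}
\mathrm du=\Div S(\nabla u)\dd t+\Phi(u)\dd W&\text{in }(0,T)\times\OO,\\
u=0&\text{on }(0,T)\times\partial\OO,\\
u(0)=u_0&\text{in }\OO.
\end{cases}
\end{equation}
Here $\OO\subset\R^d$ is a bounded Lipschitz domain, $u$ has values in $\R^N$, and $W$ is a cylindrical Wiener process. The model nonlinearity is
\begin{equation}\label{eq:model}
S(\xi)=(\kappa+|\xi|)^{p-2}\xi,\qquad 1<p<\infty,\quad\kappa\ge0 .
\end{equation}
We call it \emph{singular} if $p<2$ and $\kappa=0$. Throughout, $\|\cdot\|$ is the norm of $L^2(\OO)$.

\subsection{The deterministic problem}
Since the work of Barrett and Liu \cite{BL}, errors for such systems have been measured by
\[
\D(v,w)=\|F(\nabla v)-F(\nabla w)\|^2,\qquad F(\xi)=(\kappa+|\xi|)^{\frac{p-2}2}\xi .
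\]
Without noise, the implicit Euler scheme with step $\tau$ and linear elements of size $h$ has squared error $O(h^2+\tau^2)$ under natural regularity assumptions \cite{DER,BDSW}.

\subsection{The stochastic problem}
Breit, Hofmanov\'a and Loisel \cite{BHL} bounded the mean square error by $c(h^2+\tau^{2\alpha})$, $\alpha<\frac12$. They assume the space regularity
\begin{equation}\label{eq:regx}
\E\sup_{t\le T}\|\nabla u(t)\|^2+\E\int_0^T\|\nabla F(\nabla u)\|^2\dd t<\infty
\end{equation}
and the time regularity
\begin{equation}\label{eq:regt}
F(\nabla u)\in L^2(\Omega;W^{\alpha,2}(0,T;L^2(\OO))),
\end{equation}
together with H\"older continuity of $u$. Since \eqref{eq:regt} gives no meaning to $F(\nabla u(t))$ at a prescribed time, they choose the time grid at random.

Diening, Hofmanov\'a and Wichmann \cite{DHW} reached $h^2+\tau$ with modified schemes, which use averaged Wiener increments and approximate time averages of $u$. Passing to point values of $u$ costs a logarithm there. They assume \eqref{eq:regx} and a Nikolskii version of \eqref{eq:regt} with $\alpha=\frac12$. Wichmann \cite{Wi} verified these hypotheses on convex domains, the temporal one for $p\ge2$ and the spatial one for $p\ge2$, $\kappa>0$. For general $p$, \eqref{eq:regx} is proved locally in \cite{Br}, and \eqref{eq:regt} has been expected for all $\alpha<\frac12$; see \cite{BH} and the introductions of \cite{BHL,Wi}.

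\subsection{The results}
Put
\begin{equation}\label{eq:rho}
\rho(\tau)=\begin{cases}\tau&\text{if }p\ge2,\\ \tau(\kappa+\sqrt\tau)^{p-2}&\text{if }p<2.\end{cases}
\end{equation}
Thus $\rho(\tau)=\tau^{p/2}$ in the singular case and $\rho(\tau)=O(\tau)$ otherwise. Let $\OO$ be a convex polyhedron and let $S$ be given by \eqref{eq:model}. For the ordinary implicit Euler scheme on any deterministic grid, Theorem \ref{thm:main} gives
\begin{equation}\label{eq:intro}
\E\Big[\max_m\|u(t_m)-u_{h,m}\|^2+\sum_m\tau_m\D(u(t_m),u_{h,m})\Big]\le c\,\big(h^2+\rho(\tau)\big).
\end{equation}
This holds for all $p\in(1,\infty)$ and $\kappa\ge0$, and no regularity of $u$ is assumed. Neither randomisation nor averaging is needed, and there is no logarithm.

One would like to replace $\rho(\tau)$ by $\tau$ in the singular case too. This is impossible. For every $p<2$ and $\eps>0$, Theorem \ref{thm:lower} provides a triangle and a fixed additive $C^1$ noise for which every method based on $M$ grid values of $W$ has squared error at least $cM^{-p/2-\eps}$. In this example \eqref{eq:regt} fails for $2\alpha\ge\frac p2+\eps$. Smooth data do not remove the obstruction: by Theorem \ref{thm:smooth}, \eqref{eq:regt} fails for $\alpha>\frac{3p}8$ already on an interval with two trigonometric modes.

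The upper bound rests on the observation that the mean energy is almost decreasing in time, and that its decrease controls $\E\D(u(s),u(t))$ for \emph{every} pair $s<t$.

\subsection{Comparison with Breit--Hofmanov\'a--Loisel}
In place of their regularity hypotheses we impose conditions on the data. The tensor $S$ has a potential, and for $p>2$ the initial datum lies in $W^{1,p}_0$. The noise satisfies the growth conditions of their regularity theory and is compatible with the boundary condition, as in \cite{DHW,Wi}. Without compatibility, \eqref{eq:regx} is false even for $p=2$ (Remark \ref{rem:main}). On non-convex polyhedra, or for non-radial potentials, we prove \eqref{eq:intro} assuming only \eqref{eq:regx}.

Our lower bounds concern the quasi-norm part of the error. We do not determine the best order for the $L^2$ part alone, nor the exact order in the singular case for smooth noise.

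\subsection{Further bibliographical comments}
Rates for abstract monotone equations with regular solutions are due to Gy\"ongy and Millet \cite{GM}. The averaged approach was extended to $p$-Stokes systems in \cite{LW}, and gradient discretisations of Leray--Lions equations are analysed in \cite{LZ}.

Deriving rates from the decay of a convex energy is an idea of Rulla \cite{Ru} and Nochetto, Savar\'e and Verdi \cite{NSV}. In \cite{EKKL} it is used to obtain order $\frac14$ for multivalued stochastic differential equations. Comparing $u$ with a test process, and using the resolvent of the Laplacian on convex domains, are devices from Barbu and R\"ockner \cite{BR} and Gess and T\"olle \cite{GT}; see also \cite{SST} for scalar singular equations. Lower bounds by conditioning on sampled Brownian values go back to Clark and Cameron \cite{CC}.

\subsection{Outline}
Section \ref{sec:frame} fixes the setting and Section \ref{sec:reg} establishes the regularity of the solution. The error estimate is proved in Section \ref{sec:error}. Section \ref{sec:lower} contains the two counterexamples.

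\section{Mathematical framework}\label{sec:frame}
Constants $c>0$ may change from line to line. They depend on the data, but on $\kappa$ only through an upper bound for it. We write $f\sim g$ for two-sided bounds.

\subsection{The nonlinear tensor}
We assume that $S=\mathrm D\Psi$, where $\Psi\in C^1(\R^{N\times d})$ is $C^2$ away from the origin, $\Psi(0)=0$, $S(0)=0$, and
\begin{equation}\label{eq:S}
\mathrm D^2\Psi(\xi)(\zeta,\zeta)\sim(\kappa+|\xi|)^{p-2}|\zeta|^2\qquad(\xi\ne0).
\end{equation}
We call $S$ \emph{radial} if $\Psi(\xi)=\psi(|\xi|)$, as is the case for \eqref{eq:model}. For $a\ge0$ the function
\[
\varphi_a(t)=\int_0^t(\kappa+a+s)^{p-2}s\dd s\sim(\kappa+a+t)^{p-2}t^2
\]
is convex and satisfies $\varphi_a(\lambda t)\le c(1+\lambda^{\max\{p,2\}})\varphi_a(t)$. The next lemma is standard, see \cite{DE,DK}. The last equivalence in (a) follows from the others by integration along the segment from $\xi$ to $\eta$.

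\begin{lemma}\label{lem:alg}
For all matrices $\xi,\eta,\zeta$, all $t\ge0$ and all $\eps>0$:
\begin{enumerate}
\item[(a)] $|F(\xi)-F(\eta)|^2\sim\varphi_{|\xi|}(|\xi-\eta|)\sim(S(\xi)-S(\eta)):(\xi-\eta)\sim\Psi(\eta)-\Psi(\xi)-S(\xi):(\eta-\xi)$;
\item[(b)] $|(S(\xi)-S(\eta)):(\xi-\zeta)|\le\eps|F(\xi)-F(\eta)|^2+c_\eps|F(\xi)-F(\zeta)|^2$;
\item[(c)] $\varphi_{|\xi|}(t)\le c\,\varphi_{|\eta|}(t)+c\,|F(\xi)-F(\eta)|^2$.
\end{enumerate}
\end{lemma}

\subsection{Function spaces}
Let $H=L^2(\OO)$, with scalar product $(\cdot,\cdot)$, and $V=W^{1,p}_0(\OO)\cap H$. For $v,\phi\in V$ put
\[
\langle Av,\phi\rangle=\int_\OO S(\nabla v):\nabla\phi\dd x,\qquad J(v)=\int_\OO\Psi(\nabla v)\dd x .
\]
Extended by $+\infty$ outside $V$, the energy $J$ is lower semicontinuous on $H$. By Poincar\'e's inequality, $\|v\|_{W^{1,p}}^p\le c(1+J(v))$.

\subsection{The probability framework}
Let $(\Omega,\F,(\F_t)_{t\ge0},\mathbb P)$ satisfy the usual conditions and carry independent $(\F_t)$-Brownian motions $\beta_k$. We set $\Phi(v)\dd W=\sum_kg_k(\cdot,v)\dd\beta_k$, where $g_k\in C^1(\overline\OO\times\R^N;\R^N)$ and
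\begin{equation}\label{eq:g}
\begin{gathered}
\sum_k\big(|g_k(x,\xi)|^2+|\nabla_xg_k(x,\xi)|^2\big)\le c(1+|\xi|^2),\qquad\sum_k|\nabla_\xi g_k(x,\xi)|^2\le c,\\
g_k(x,0)=0\quad\text{for }x\in\partial\OO .
\end{gathered}
\end{equation}
Then $\Phi$ is Lipschitz from $H$ into the Hilbert--Schmidt operators. If $v\in W^{1,q}_0(\OO)$, then $g_k(\cdot,v)\in W^{1,q}_0(\OO)$ and
\begin{equation}\label{eq:chain}
\sum_k|\nabla[g_k(\cdot,v)]|^2\le c\,(1+|v|+|\nabla v|)^2 .
\end{equation}
The initial datum is $\F_0$-measurable with
\begin{equation}\label{eq:u0}
u_0\in L^2(\Omega;W^{1,2}_0(\OO))\cap L^p(\Omega;W^{1,p}_0(\OO)).
\end{equation}
Conditions \eqref{eq:S}, \eqref{eq:g} and \eqref{eq:u0} are in force from now on.

\subsection{The concept of solution}
By \cite[Theorem 4.2.4]{LR} there is a unique progressively measurable
\[
u\in L^2(\Omega;C([0,3T];H))\cap L^p(\Omega\times(0,3T);V)
\]
with $u(t)=u_0-\int_0^tAu\dd s+\int_0^t\Phi(u)\dd W$ in $V^*$. The longer time interval is for convenience.

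Let $X$ belong to the same class, with $\mathrm dX=Y\dd t+\sum_kZ_k\dd\beta_k$, where $Y\in L^{p'}(\Omega\times(0,3T);V^*)$ and $\E\int\sum_k\|Z_k\|^2\dd t<\infty$. If $B$ is self-adjoint on $H$ and bounded on both $H$ and $V$, then
\begin{equation}\label{eq:ito}
\mathrm d(BX,X)=\Big(2\langle Y,BX\rangle+\sum_k(BZ_k,Z_k)\Big)\dd t+2\sum_k(BX,Z_k)\dd\beta_k .
\end{equation}
For $B=1$ this is \cite[Theorem 4.2.5]{LR}. The general case follows by applying that result to $X\pm BX$.

\subsection{Discretization in space}
For polyhedral $\OO$ we consider shape-regular, quasi-uniform, conforming triangulations of mesh size $h$. Let $V_h$ be the space of continuous piecewise affine functions vanishing on $\partial\OO$. Let $\Pi_h$ be the $L^2$-projection onto $V_h$ and $I_h$ the Scott--Zhang projection. On each simplex $K$ with patch $\omega_K$ we have \cite{SZ}
\begin{equation}\label{eq:SZ}
h^{-1}\|z-I_hz\|_{L^q(K)}+\|\nabla I_hz\|_{L^q(K)}\le c\|\nabla z\|_{L^q(\omega_K)}\qquad(q=1,2)
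\end{equation}
for $z\in W^{1,q}_0(\OO)$. In particular $\|z-\Pi_hz\|\le ch\|\nabla z\|$. By \cite[Theorem 5.7]{DR} and Poincar\'e's inequality,
\begin{equation}\label{eq:DR}
\D(I_hw,w)\le ch^2\|\nabla F(\nabla w)\|^2 .
\end{equation}
The case $v=w$ of the following lemma is proved in \cite{BDSW}, also by means of the decay of $\Pi_h$. We need the version in which the projected function has no extra regularity.

\begin{lemma}\label{lem:proj}
If $v,w\in V$ and $F(\nabla w)\in W^{1,2}(\OO)$, then
\[
\D(\Pi_hv,w)\le c\,\D(v,w)+ch^2\|\nabla F(\nabla w)\|^2 .
\]
\end{lemma}
\begin{proof}
The mass matrix $\mathsf M$ for the nodes $x_i$ has its spectrum in $[c_1h^d,c_2h^d]$, and $\mathsf M_{ij}=0$ if $|x_i-x_j|>h$. Expanding $\mathsf M^{-1}$ in powers of $1-\mathsf M/(c_2h^d)$ gives the familiar bound $|(\mathsf M^{-1})_{ij}|\le ch^{-d}e^{-\gamma|x_i-x_j|/h}$ with some $\gamma>0$.

Let $k_h$ be the probability density on $\R^d$ proportional to $e^{-\gamma|x|/h}$, and extend functions by zero. Then $|\nabla\Pi_hy|\le ch^{-1}k_h*|y|$. Writing $\Pi_hz=I_hz+\Pi_h(z-I_hz)$ and using \eqref{eq:SZ} with $q=1$, we find
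\[
|\nabla\Pi_hz|\le c\,k_h*|\nabla z|\qquad(z\in W^{1,1}_0(\OO)).
\]
Take $z=v-I_hw$ and put $f=F(\nabla w)$. Jensen's inequality and Lemma \ref{lem:alg}(c) yield
\begin{align*}
\int_\OO\varphi_{|\nabla w|}(|\nabla\Pi_hz|)\dd x&\le c\int_\OO\int_\OO k_h(x-y)\,\varphi_{|\nabla w(x)|}(|\nabla z(y)|)\dd y\dd x\\
&\le c\int_\OO\varphi_{|\nabla w|}(|\nabla z|)\dd y+c\int_\OO\int_\OO k_h(x-y)|f(x)-f(y)|^2\dd y\dd x .
\end{align*}
The first term on the right is at most $c\D(v,w)+c\D(I_hw,w)$. The second is at most $ch^2\|\nabla f\|^2$, as one sees by applying a Sobolev extension operator to $f$ minus its mean. Since $\Pi_hv-w=\Pi_hz+(I_hw-w)$, Lemma \ref{lem:alg}(a) and \eqref{eq:DR} finish the proof.
\end{proof}

\section{Regularity of the solution}\label{sec:reg}
\subsection{Regularity in time}
In this subsection $\OO$ is any bounded Lipschitz domain. The quotient $\rho(\sigma)/\sqrt\sigma$ is non-decreasing and $\rho(\sigma)/\sigma$ is non-increasing. Hence, for $\sigma\le3T$,
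\[
\sigma\le c\rho(\sigma),\qquad\rho(2\sigma)\le2\rho(\sigma),\qquad\int_0^\sigma\rho(r)\frac{\mathrm dr}r\le2\rho(\sigma).
\]
We first show how to pass from time averages to point values.

\begin{lemma}\label{lem:mean}
Let $\phi:[s,t]\to[0,\infty]$ be integrable and lower semicontinuous, and put $L=t-s$. Suppose that, with measurable $\eta,\mu\ge0$,
\[
\frac1\sigma\int_{t-\sigma}^t\phi\dd r\le(1+\eta(\sigma))\phi(t-\sigma)+\mu(\sigma)\qquad(0<\sigma\le L).
\]
Then
\[
\phi(t)\le\exp\Big(\int_0^L\eta\frac{\mathrm d\sigma}\sigma\Big)\Big((1+\eta(L))\phi(s)+\mu(L)+\int_0^L\mu\frac{\mathrm d\sigma}\sigma\Big).
\]
\end{lemma}
\begin{proof}
The mean $m(\sigma)=\sigma^{-1}\int_{t-\sigma}^t\phi$ is locally absolutely continuous on $(0,L]$, and almost everywhere
\[
\sigma m'(\sigma)=\phi(t-\sigma)-m(\sigma)\ge\frac{m-\mu}{1+\eta}-m\ge-\eta m-\mu .
\]
By Gronwall's lemma, $m(\sigma)\le\exp(\int_0^L\eta\dd r/r)\,(m(L)+\int_0^L\mu\dd r/r)$. Now use $\phi(t)\le\liminf_{\sigma\to0}m(\sigma)$ and the hypothesis for $\sigma=L$.
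\end{proof}

\begin{lemma}\label{lem:gauss}
Let $v\in V$, $\sigma\le3T$ and $z=\Phi(v)(W(s+\sigma)-W(s))$. Then $\E\|z\|_V^p\le c(1+J(v)+\|v\|^2)$ and
\[
\E\D(v+z,v)+\E J(v+z)-J(v)\le c\rho(\sigma)\big(1+\|v\|^2+J(v)\big).
\]
\end{lemma}
\begin{proof}
Put $G=1+|v|+|\nabla v|$, so that $\int G^p\le c(1+J(v))$. By \eqref{eq:chain}, $\nabla z(x)$ is a centred Gaussian with $\E|\nabla z(x)|^2\le c\sigma G(x)^2$. Equivalence of Gaussian moments and dominated convergence show that the series defining $z$ converges in $L^p(\Omega;V)$, with the stated bound.

Since $\E\langle Av,z\rangle=0$, Lemma \ref{lem:alg}(a) bounds the left-hand side by a multiple of
\[
\int_\OO\E\varphi_{|\nabla v|}(|\nabla z|)\dd x\le c\int_\OO\varphi_{|\nabla v|}(\sqrt\sigma G)\dd x\le c\int_\OO\sigma(\kappa+|\nabla v|+\sqrt\sigma G)^{p-2}G^2\dd x .
\]
For $p\ge2$ the integrand is at most $c\sigma G^p$. For $p<2$ we use $G\ge1$ and bound it by $c\rho(\sigma)(1+|v|^2)+c\sigma(\kappa+|\nabla v|)^{p-2}|\nabla v|^2$.
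\end{proof}

\begin{theorem}\label{thm:time}
The mean energy $j(t)=\E J(u(t))$ is bounded on $[0,3T]$, and $\E\|u(t)-u(s)\|^2\le c|t-s|$. For each $\tau\in(0,T]$ there is a function $\Theta_\tau$ on $[0,T]$ such that
\begin{equation}\label{eq:time}
\E\D(u(s),u(t))\le\Theta_\tau(s)\quad\text{for all }t\in[s,s+\tau],\qquad\int_0^T\Theta_\tau\dd s\le c\rho(\tau).
\end{equation}
\end{theorem}
In particular \eqref{eq:regt} holds for all $\alpha<\frac p4$ in the singular case, and for all $\alpha<\frac12$ otherwise.

\begin{proof}
\textbf{Step 1.} Fix $s$ with $j(s)<\infty$. For $r\ge s$ put
\[
z(r)=\Phi(u(s))(W(r)-W(s)),\qquad X(r)=u(r)-u(s)-z(r).
\]
We apply Lemma \ref{lem:gauss} conditionally on $\F_s$. It shows that \eqref{eq:ito} is applicable to $X$, so
\[
\tfrac12\E\|X(t)\|^2+\E\int_s^t\langle Au,X\rangle\dd r=\tfrac12\E\int_s^t\|\Phi(u(r))-\Phi(u(s))\|_{HS}^2\dd r .
\]
With $\sigma=t-s$, the right-hand side is at most $c\int_s^t\E\|X\|^2\dd r+c\sigma^2$. By Lemma \ref{lem:alg}(a),
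\[
\langle Au,X\rangle\ge J(u)-J(u(s)+z)+c\,\D(u,u(s)+z).
\]
Also $\D(u,u(s))\le2\D(u,u(s)+z)+2\D(u(s)+z,u(s))$. Lemma \ref{lem:gauss} therefore gives, with some $c_0>0$,
\begin{multline*}
\tfrac12\E\|X(t)\|^2+\int_s^t\big(j(r)+c_0\E\D(u(r),u(s))\big)\dd r\\
\le\sigma j(s)+c\sigma\rho(\sigma)(1+j(s))+c\int_s^t\E\|X\|^2\dd r .
\end{multline*}
Dropping the integral on the left and using Gronwall's lemma, we obtain
\begin{equation}\label{eq:X}
\E\|X(t)\|^2\le c\sigma(1+j(s)).
\end{equation}
Inserting this into the previous inequality, we arrive at
\begin{equation}\label{eq:key}
\frac1\sigma\int_s^t\big(j(r)+c_0\E\D(u(r),u(s))\big)\dd r\le j(s)+c\rho(\sigma)(1+j(s)).
\end{equation}
This is trivially true also when $j(s)=\infty$.

\textbf{Step 2.} The function $j$ is integrable. It is lower semicontinuous by Fatou's lemma, because $u$ has continuous paths in $H$. Lemma \ref{lem:mean} with $\eta=\mu=c\rho$ gives $j(t)\le j(s)+c\rho(t-s)(1+j(s))$. Taking $s=0$ shows that $j$ is bounded. Consequently
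\begin{equation}\label{eq:mono}
j(t)\le j(s)+c\rho(t-s)\qquad(0\le s\le t\le3T).
\end{equation}
The bound for $\E\|u(t)-u(s)\|^2$ now follows from \eqref{eq:X}.

\textbf{Step 3.} Let $s\le T$, $s\le t\le s+\tau$ and $b=s+2\tau$. For $a\in\{s,t\}$ we apply \eqref{eq:key} on $[a,b]$. By \eqref{eq:mono} we have $j(a)\le j(s)+c\rho(\tau)$ and $j(r)\ge j(b)-c\rho(\tau)$ for $r\in[a,b]$. Hence
\[
\int_a^b\E\D(u(r),u(a))\dd r\le c\tau\big(j(s)-j(b)+c\rho(\tau)\big).
\]
Average the inequality $\D(u(s),u(t))\le2\D(u(r),u(s))+2\D(u(r),u(t))$ over $r\in[t,b]$. Since $b-t\ge\tau$, this gives the first part of \eqref{eq:time} with
\[
\Theta_\tau(s)=c\big(j(s)-j(s+2\tau)+c\rho(\tau)\big).
\]
Finally, $\int_0^T(j(s)-j(s+2\tau))\dd s\le\int_0^{2\tau}j\dd s\le c\tau$.
\end{proof}

\subsection{Regularity in space}
Let $R_\eps=(1-\eps\Delta)^{-1}$ be the resolvent of the Dirichlet Laplacian, acting on each component.

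\begin{lemma}\label{lem:res}
Let $\OO$ be convex and $S$ radial. Then $R_\eps$ is bounded on $V$ and
\[
J(R_\eps f)+c\,\eps\|\nabla F(\nabla R_\eps f)\|^2\le J(f)\qquad(f\in V).
\]
\end{lemma}
\begin{proof}
Suppose first that $\OO$ is smooth and $f\in C_c^\infty(\OO)$. Then $w=R_\eps f$ is smooth up to the boundary, where $w=\Delta w=0$. Put $\varrho=(\delta^2+|\xi|^2)^{1/2}$ and $\Psi_\delta(\xi)=\psi(\varrho)$. The eigenvalues of $\mathrm D^2\Psi_\delta$ lie between $\psi'(\varrho)/\varrho$ and $\psi''(\varrho)$, so they are comparable to $(\kappa+\varrho)^{p-2}$. By convexity and the chain rule for $\Delta[\Psi_\delta(\nabla w)]$,
\begin{multline*}
\frac1\eps\int_\OO\big(\Psi_\delta(\nabla f)-\Psi_\delta(\nabla w)\big)\dd x\ge-\int_\OO\mathrm D\Psi_\delta(\nabla w):\nabla\Delta w\dd x\\
=\sum_i\int_\OO\mathrm D^2\Psi_\delta(\nabla w)(\partial_i\nabla w,\partial_i\nabla w)\dd x-\int_{\partial\OO}\partial_\nu[\Psi_\delta(\nabla w)] .
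\end{multline*}
On $\partial\OO$ we have $\nabla w=\partial_\nu w\otimes\nu$ and $0=\Delta w=\nabla^2w(\nu,\nu)+\mathcal H\,\partial_\nu w$, where $\mathcal H\ge0$ is the sum of the principal curvatures. Thus
\[
\partial_\nu[\Psi_\delta(\nabla w)]=-\frac{\psi'(\varrho)}\varrho\,\mathcal H\,|\partial_\nu w|^2\le0 .
\]
The volume term dominates $c\|\nabla F_\delta(\nabla w)\|^2$, where $F_\delta(\xi)=(\kappa+\varrho)^{(p-2)/2}\xi$. Letting $\delta\to0$ gives the inequality, with a constant independent of $\OO$.

For general convex $\OO$ and $f\in C_c^\infty(\OO)$, exhaust $\OO$ by smooth convex domains. The corresponding resolvents, extended by zero, converge to $R_\eps f$ in $W^{1,2}_0(\OO)$. Along a subsequence their gradients converge almost everywhere. The inequality survives by Fatou's lemma and weak lower semicontinuity on compact subsets.

The same limiting argument extends it from $C_c^\infty(\OO)$ to $V$. So $R_\eps$ maps $V$ into $V$, and it is bounded there by the closed graph theorem.
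\end{proof}

\begin{theorem}\label{thm:space}
If $\OO$ is convex and $S$ is radial, then \eqref{eq:regx} holds.
\end{theorem}
\begin{proof}
Put $B_\eps=\eps^{-1}(1-R_\eps)$. For $v\in H$,
\[
[v]_\eps^2:=(B_\eps v,v)=\min_{w\in W^{1,2}_0(\OO)}\big(\|\nabla w\|^2+\eps^{-1}\|v-w\|^2\big),
\]
and the minimum is attained at $R_\eps v$. As $\eps\downarrow0$, $[v]_\eps$ increases to $\|\nabla v\|$, understood as $\infty$ if $v\notin W^{1,2}_0(\OO)$. Using $g_k(\cdot,R_\eps v)$ as a competitor, we get from \eqref{eq:g} and \eqref{eq:chain}
\[
\sum_k[g_k(\cdot,v)]_\eps^2\le c\big(1+\|\nabla R_\eps v\|^2+\eps^{-1}\|v-R_\eps v\|^2\big)=c(1+[v]_\eps^2).
\]
Convexity and Lemma \ref{lem:res} give, for $v\in V$,
\[
\langle Av,B_\eps v\rangle\ge\eps^{-1}\big(J(v)-J(R_\eps v)\big)\ge c\|\nabla F(\nabla R_\eps v)\|^2 .
\]
Apply \eqref{eq:ito} with $X=u$ and $B=B_\eps$. The quadratic variation of the martingale term is at most $c\int[u]_\eps^2(1+[u]_\eps^2)\dd t$. The inequalities of Burkholder--Davis--Gundy, Young and Gronwall yield
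\[
\E\sup_{t\le T}[u(t)]_\eps^2+\E\int_0^T\|\nabla F(\nabla R_\eps u)\|^2\dd t\le c\big(1+\E\|\nabla u_0\|^2\big),
\]
uniformly in $\eps$. Monotone convergence gives the first half of \eqref{eq:regx}. Hence $R_\eps u\to u$ in $W^{1,2}_0(\OO)$ for almost every $(\omega,t)$, and the second half follows by lower semicontinuity and Fatou's lemma.
\end{proof}

\section{Finite element based space-time approximation}\label{sec:error}
Let $0=t_0<\dots<t_M=T$ be any deterministic grid. Put $\mathcal I_m=(t_{m-1},t_m)$, $\tau_m=t_m-t_{m-1}$ and $\tau=\max_m\tau_m$. Starting from $u_{h,0}=\Pi_hu_0$, define $u_{h,m}\in V_h$ by
\begin{equation}\label{eq:scheme}
(u_{h,m}-u_{h,m-1},\phi)+\tau_m\langle Au_{h,m},\phi\rangle=\big(\Phi(u_{h,m-1})(W(t_m)-W(t_{m-1})),\phi\big)
\end{equation}
for all $\phi\in V_h$. Each step applies the resolvent of a monotone operator, which is an $L^2$-contraction. So $u_{h,m}$ is uniquely defined, $\F_{t_m}$-measurable and square integrable.

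\subsection{Error analysis}
\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $\kappa\ge0$, let $\OO$ be polyhedral, and assume \eqref{eq:S}, \eqref{eq:g} and \eqref{eq:u0}. Suppose that $\OO$ is convex and $S$ is radial or, more generally, that \eqref{eq:regx} holds. Then
\begin{multline}\label{eq:main}
\E\Big[\max_{m}\|u(t_m)-u_{h,m}\|^2+\sum_{m=1}^M\tau_m\D(u(t_m),u_{h,m})+\sum_{m=1}^M\int_{\mathcal I_m}\D(u(s),u_{h,m})\dd s\Big]\\
\le c\,\big(h^2+\rho(\tau)\big),
\end{multline}
where $\rho$ is given by \eqref{eq:rho} and $c$ is independent of $h$ and of the time grid.
\end{theorem}

\begin{remark}\label{rem:main}
\begin{itemize}
\item There is no coupling between $h$ and $\tau$, and no condition on the ratio of consecutive steps.
\item If the $g_k$ do not depend on $x$, then $G$ may be replaced by $|\nabla v|$ in the proof of Lemma \ref{lem:gauss}. All results then hold with $\rho(\tau)=\tau$, also in the singular case.
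\item For $p=2$ and non-zero additive noise, a single Fourier mode shows that $\E\D(u(s),u(t))\ge c|t-s|$. So the term $\tau$ in \eqref{eq:main} cannot be improved in general.
\item Let $p=2$, $\OO=(0,\pi)$, $u_0=0$, and take the single coefficient $g_1=1$, which violates only the last condition in \eqref{eq:g}. For odd $n$, the $n$th sine coefficient of $u(t)$, $t>0$, has variance of order $n^{-4}$. Hence $\E\|u_{xx}(t)\|^2=\infty$ and \eqref{eq:regx} fails.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:space}, \eqref{eq:regx} holds in either case. In particular
\begin{equation}\label{eq:L2proj}
\E\sup_{t\le T}\|u(t)-\Pi_hu(t)\|^2\le ch^2 .
\end{equation}
The proof has three parts.
\begin{itemize}
\item Step 1 derives an energy inequality for $e_m=\Pi_hu(t_m)-u_{h,m}$.
\item Step 2 treats the stochastic terms. Up to here we follow the scheme of \cite{BHL}.
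\item Step 3 bounds the consistency error by Lemma \ref{lem:proj} and Theorem \ref{thm:time}. This replaces the random grid.
\end{itemize}

\textbf{Step 1.} Put $Z_m=\int_{\mathcal I_m}(\Phi(u)-\Phi(u_{h,m-1}))\dd W$. For $\phi\in V_h$,
\[
(e_m-e_{m-1},\phi)+\int_{\mathcal I_m}\langle Au(s)-Au_{h,m},\phi\rangle\dd s=(Z_m,\phi).
\]
Choose $\phi=e_m=(u(s)-u_{h,m})-(u(s)-\Pi_hu(t_m))$. By Lemma \ref{lem:alg}(a) and (b),
\[
\langle Au(s)-Au_{h,m},e_m\rangle\ge c_0\D(u(s),u_{h,m})-c\,\D(u(s),\Pi_hu(t_m))
\]
with some $c_0>0$. Moreover,
\begin{align*}
2(e_m-e_{m-1},e_m)&=\|e_m\|^2-\|e_{m-1}\|^2+\|e_m-e_{m-1}\|^2,\\
2(Z_m,e_m)&\le2(Z_m,e_{m-1})+\|Z_m\|^2+\|e_m-e_{m-1}\|^2 .
\end{align*}
Summing and using $e_0=0$, we obtain
\begin{equation}\label{eq:en}
\|e_n\|^2+2c_0\sum_{m\le n}\int_{\mathcal I_m}\D(u(s),u_{h,m})\dd s\le c\,\mathcal R+\sum_{m\le n}\big(\|Z_m\|^2+2(Z_m,e_{m-1})\big),
\end{equation}
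where $\mathcal R=\sum_{m=1}^M\int_{\mathcal I_m}\D(u(s),\Pi_hu(t_m))\dd s$.

\textbf{Step 2.} Let $E_n=\E\max_{m\le n}\|e_m\|^2$. It\^o's isometry, Theorem \ref{thm:time} and \eqref{eq:L2proj} give
\[
\E\|Z_m\|^2\le c\int_{\mathcal I_m}\E\|u(s)-u_{h,m-1}\|^2\dd s\le c\tau_m(\tau+h^2+E_{m-1}).
\]
By the Burkholder--Davis--Gundy and Young inequalities,
\[
\E\max_{l\le n}\Big|\sum_{m\le l}(Z_m,e_{m-1})\Big|\le\eps E_n+c_\eps\sum_{m\le n}\E\|Z_m\|^2 .
\]
Take the maximum and the expectation in \eqref{eq:en}, absorb $\eps E_n$, and apply the discrete Gronwall lemma. The result is
\begin{equation}\label{eq:gron}
E_M+\E\sum_{m=1}^M\int_{\mathcal I_m}\D(u(s),u_{h,m})\dd s\le c\,(\E\mathcal R+h^2+\tau).
\end{equation}

\textbf{Step 3.} For $s\in\mathcal I_m$ we have $s\le t_m\le s+\tau$. Thus \eqref{eq:time} implies
\begin{equation}\label{eq:cons}
\E\sum_{m=1}^M\int_{\mathcal I_m}\D(u(s),u(t_m))\dd s\le\int_0^T\Theta_\tau\dd s\le c\rho(\tau).
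\end{equation}
Lemma \ref{lem:proj} with $v=u(t_m)$ and $w=u(s)$, together with \eqref{eq:regx}, now gives $\E\mathcal R\le c(h^2+\rho(\tau))$. By \eqref{eq:gron} and \eqref{eq:L2proj}, this bounds the first and third terms in \eqref{eq:main}. The second is bounded by the third and \eqref{eq:cons}, because
\[
\tau_m\D(u(t_m),u_{h,m})\le2\int_{\mathcal I_m}\big(\D(u(s),u(t_m))+\D(u(s),u_{h,m})\big)\dd s.\qedhere
\]
\end{proof}

\section{Sharpness in the singular case}\label{sec:lower}
In this section $1<p<2$, $N=1$, $S(\xi)=|\xi|^{p-2}\xi$ and $u_0=0$. The noise is additive. Both examples satisfy the hypotheses of Theorem \ref{thm:main}.

\subsection{The order $p/4$ is optimal}
\begin{theorem}\label{thm:lower}
Let $\gamma>\frac p2$. There are a triangle $\OO\subset\R^2$ and a function $g\in C^1(\overline\OO)$ vanishing on $\partial\OO$ such that the solution of $\mathrm du=\Div S(\nabla u)\dd t+g\dd\beta$ has the following property. If $0\le s<t\le T$ and $U$ is a $W^{1,p}(\OO)$-valued random variable, measurable with respect to the completion $\mathfrak G$ of $\sigma(\beta(t'):t'\notin(s,t))$, then
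\[
\E\D(u(t),U)\ge c\,(t-s)^\gamma .
\]
\end{theorem}

\begin{corollary}\label{cor:lower}
For this solution and any grid with $M$ steps:
\begin{enumerate}
\item[(a)] $\E\sum_m\tau_m\D(u(t_m),U_m)\ge cM^{-\gamma}$ whenever the $U_m$ are measurable functions of $\beta(t_1),\dots,\beta(t_M)$;
\item[(b)] $\E\sum_m\int_{\mathcal I_m}\D(u(s),U_m)\dd s\ge cM^{-\gamma}$ for arbitrary random variables $U_m$;
\item[(c)] \eqref{eq:regt} is false for $2\alpha\ge\gamma$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from $\sum_m\tau_m^{1+\gamma}\ge T(T/M)^\gamma$. The choice $U=u(s)$ gives $\E\D(u(t),u(s))\ge c|t-s|^\gamma$, which implies (c). It also implies (b), since
\[
\int_{\mathcal I_m}\int_{\mathcal I_m}\D(u(s),u(t))\dd s\dd t\le4\tau_m\int_{\mathcal I_m}\D(u(s),U_m)\dd s.\qedhere
\]
\end{proof}
By conditioning on the grid, (a) also covers the scheme of \cite{BHL}. Part (b) covers the schemes of \cite{DHW}.

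\begin{proof}[Proof of Theorem \ref{thm:lower}]
We let the noise oscillate faster and faster towards a narrow corner. The corner shields each scale from the coarser ones.

\textbf{Step 1: the data.} Fix an integer $n\ge2$ so large that
\[
q:=\frac{4n-2}p-8>0\qquad\text{and}\qquad\frac{2n+15}q\le\gamma .
\]
Put $\theta=10^{-3}n^{-2}$ and $\OO=\{0<x_1<1,\ |x_2|<\theta x_1\}$. Choose a non-zero $\zeta\in C_c^\infty(\OO\cap\{x_1>\frac12\})$, let $\zeta_r(x)=\zeta(x/r)$, and set
\[
g(x)=\sum_{r\in\{1,\frac12,\frac14,\dots\}}r^{n+1}\zeta_r(x)\sin(x_1/r^n).
\]
The supports are disjoint, $|g|\le cx_1^{n+1}$ and $|\nabla g|\le cx_1$. So $g\in C^1(\overline\OO)$, and $g$ vanishes on $\partial\OO$.

From now on $r$ is a small dyadic number, and constants do not depend on it. Put
\[
\ell=r^n,\qquad a=(\ell^2/r)^{1/p},
\]
and let $\|\cdot\|_r$ be the norm of $L^p(\Omega\times(\OO\cap\{x_1<r\}))$.

\textbf{Step 2: the gradient is small near the corner.} We claim that
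\begin{equation}\label{eq:small}
\|\nabla u(t)\|_r\le ca\qquad\text{for all }t\le T .
\end{equation}
Let $w=\min\{1,(r/x_1)^{2n}\}$ and $\phi(t)=\E\int w|\nabla u(t)|^p\dd x$. Then $\int wg^2\le c\ell^2$, $|\nabla w|\le2nw/x_1$ and $|\nabla w|\le2n/r$. The function $\phi$ is lower semicontinuous, and bounded by Theorem \ref{thm:time}. Let $s<t$ and $\sigma=t-s$.

First apply \eqref{eq:ito} to $X=u-u(s)$, with $B$ the multiplication by $w$. This gives
\[
\E\int_s^t\!\!\int_\OO wS(\nabla u)\cdot\nabla X\le c\sigma\ell^2+\E\int_s^t\!\!\int_\OO|\nabla u|^{p-1}|X||\nabla w| .
\]
By convexity, $S(\nabla u)\cdot\nabla X\ge\frac1p(|\nabla u|^p-|\nabla u(s)|^p)$. Poincar\'e's inequality in $x_2$ gives $\int w|X/x_1|^p\le(2\theta)^p\int w|\nabla X|^p$. By H\"older's inequality, the last term above is therefore at most $8n\theta(\int_s^t\phi+\sigma\phi(s))$. Rearranging,
\begin{equation}\label{eq:coarse}
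\frac1\sigma\int_s^t\phi\le(1+50n\theta)\phi(s)+c\ell^2 .
\end{equation}

Next take $X=u-u(s)-g(\beta-\beta(s))$, for which there is no It\^o correction. We use convexity again, together with
\[
|\xi+\xi'|^p\le|\xi|^p+pS(\xi)\cdot\xi'+c|\xi'|^p .
\]
Theorem \ref{thm:time} gives $\E\|X\|^2\le c\sigma$ on $[s,t]$. It also gives $\E\|S(\nabla u)\|^2\le c$, since $2(p-1)\le p$. So the term containing $\nabla w$ is at most $c\sigma^{3/2}/r$, and
\begin{equation}\label{eq:fine}
\frac1\sigma\int_s^t\phi\le\phi(s)+c\sigma^{p/2}+c\sqrt\sigma/r\le\phi(s)+c\sqrt\sigma/r .
\end{equation}

Now apply Lemma \ref{lem:mean} on $[0,t]$, using \eqref{eq:fine} for $\sigma\le\ell^6$ and \eqref{eq:coarse} for $\sigma>\ell^6$. Since $\phi(0)=0$,
\[
\phi(t)\le c\,\ell^{-300n\theta}\,\ell^2\log(1/\ell)=c\,r^{-0.3}\ell^2\log(1/\ell)\le c\ell^2/r .
\]
This proves \eqref{eq:small}.

\textbf{Step 3: $u(t)$ depends on the most recent noise.} Let $\Xi=\zeta_r\cos(x_1/\ell)$ and $Y(v)=\int\Xi\,\partial_1v\dd x$. Then $\|Y(U)\|_{L^p(\Omega)}\le c\|\nabla U\|_r$ for every $U$, and
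\[
Y(g)=r^3\big(\tfrac12\|\zeta\|^2+o(1)\big)\qquad(r\to0).
\]
Testing the equation with $-\partial_1\Xi$ gives, for $0<\sigma\le t$,
\begin{equation}\label{eq:Y}
Y(u(t))-Y(u(t-\sigma))=Y(g)\big(\beta(t)-\beta(t-\sigma)\big)+\int_{t-\sigma}^t\int_\OO S(\nabla u)\cdot\nabla\partial_1\Xi .
\end{equation}
As $|\nabla\partial_1\Xi|\le c\ell^{-2}$, \eqref{eq:small} bounds the $L^{p'}(\Omega)$-norm of the last term by $c\sigma\ell^{-2}a^{p-1}=c\sigma/(ra)$.

Let $s<t$ be as in the theorem, and suppose that $r^q=r^{-8}a^2\le t-s$. Choose $\sigma=r^{10}a^2$, so that $\sigma\le r^{18}(t-s)$, and put $Z=(\beta(t)-\beta(t-\sigma))/\sqrt\sigma$. This variable is independent of $u(t-\sigma)$, so \eqref{eq:Y} yields
\[
\E[Z\,Y(u(t))]\ge c_0r^8a-cr^9a
\]
with some $c_0>0$. On the other hand,
\[
\overline Z:=\E[Z\mid\mathfrak G]=\sqrt\sigma\,\frac{\beta(t)-\beta(s)}{t-s},\qquad\|\overline Z\|_{L^{p'}(\Omega)}\le cr^9 .
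\]
We may assume that $\E\D(u(t),U)<\infty$, so that $\delta=\|\nabla(u(t)-U)\|_r$ is finite. Since $Y(U)$ is $\mathfrak G$-measurable,
\[
c\,\delta\ge\E\big[(Z-\overline Z)\,Y(u(t)-U)\big]=\E\big[(Z-\overline Z)\,Y(u(t))\big]\ge c_0r^8a-cr^9a .
\]
Hence $\delta\ge cr^8a$ for all $r\le r_0$, where $r_0$ does not depend on $s,t,U$. Lemma \ref{lem:alg}(a), H\"older's inequality and \eqref{eq:small} give
\[
\E\D(u(t),U)\ge c\,\delta^2(a+\delta)^{p-2}\ge cr^{16}a^p=cr^{2n+15}.
\]
Take the largest dyadic $r\le r_0$ with $r^q\le t-s$. Then $r^q\ge c(t-s)$, and the theorem follows from the choice of $n$.
\end{proof}

\begin{remark}
For $p\ge2$, the time regularity in \cite{Wi} is deduced from Gess's bound \cite{Ge}
\[
\E\int_0^T\|\Div S(\nabla u)\|^2\dd t<\infty .
\]
For large $n$ this bound fails in the example. Indeed, suppose it holds and take $\sigma=r^q$ in \eqref{eq:Y}. The left-hand side has mean modulus at most $ca$, whereas the noise term has mean modulus at least $ca/r$. Since $\|\partial_1\Xi\|\le c/\ell$, it follows that $\E\int_{t-\sigma}^t\|\Div S(\nabla u)\|^2\ge c\ell^2r^6$. Summing over disjoint intervals gives the lower bound $cr^{2n+6-q}$. This is unbounded as $r\to0$ once $q>2n+6$.
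\end{remark}

\subsection{Smooth noise}
\begin{theorem}\label{thm:smooth}
Let $\OO=(0,\pi)$, $g_1=\sin x$, $g_2=\sin2x$ and $g_k=0$ for $k>2$. Put
\[
\Gamma(\sigma)=\int_0^{T/2}\E\D(u(s+\sigma),u(s))\dd s .
\]
If $\alpha>\frac{3p}8$, then $\sigma^{-2\alpha}\Gamma(\sigma)$ is unbounded as $\sigma\to0$. In particular \eqref{eq:regt} is false for these $\alpha$.
\end{theorem}

\begin{proof}
Write $v=u_x$ and $f=F(v)$. By Theorem \ref{thm:space}, $f(t)\in W^{1,2}(\OO)$ for almost every $(\omega,t)$. For $L>0$ put
\[
m(L)=\E\int_0^{T/2}\big|\{|f|<L\}\big|\dd t,\qquad Q(L)=\E\int_0^{T/2}\!\!\int_{\{|f|<L\}}f_x^2\dd x\dd t .
\]

\textbf{Step 1: a Tanaka-type inequality.} We show that
\begin{equation}\label{eq:tanaka}
Q(L)\le c\,m(2L).
\end{equation}
For $\delta\in(0,1]$ let $u^\delta$ solve the equation with $S_\delta(\xi)=\delta\xi+(\delta+|\xi|)^{p-2}\xi$ in place of $S$. This tensor satisfies \eqref{eq:S} with exponent $2$. So Theorem \ref{thm:space} gives $v^\delta:=u_x^\delta\in L^2(\Omega\times(0,T);W^{1,2}(\OO))$. Its even periodic extension solves
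\[
\mathrm dv^\delta=(S_\delta(v^\delta))_{xx}\dd t+\sum_kg_k'\dd\beta_k .
\]
Let $\chi\in C^2(\R)$ be convex, with $\chi(0)=\chi'(0)=0$ and $\chi''$ bounded. It\^o's formula for $\int\chi(v^\delta)\dd x$ \cite[Proposition A.1]{DHV} gives, with integrals over $(0,T/2)\times\OO$,
\begin{equation}\label{eq:chi}
\E\int_\OO\chi(v^\delta(T/2))+\E\iint\chi''(v^\delta)S_\delta'(v^\delta)|v_x^\delta|^2=\frac12\E\iint\chi''(v^\delta)\sum_k|g_k'|^2 .
\end{equation}
The choice $\chi(\xi)=\xi^2$, with any final time, shows that $v^\delta$ is bounded in $L^2$. It\^o's formula for $\|u^\delta-u\|^2$ then yields
\[
\E\iint(S_\delta(v^\delta)-S_\delta(v))(v^\delta-v)\le\E\iint|S_\delta(v)-S(v)|\,|v^\delta-v|\longrightarrow0 .
\]
The integrand on the left dominates $c(1+|v|+|v^\delta-v|)^{p-2}|v^\delta-v|^2$. Hence $v^\delta\to v$ in measure.

Now take $0\le\chi''\le1$, with $\chi''=1$ where $|F|\le L$ and $\chi''=0$ where $|F|\ge2L$. The right-hand side of \eqref{eq:chi} converges to a limit which is at most $c\,m(2L)$. The left-hand side dominates $\E\iint|(P_\delta(v^\delta))_x|^2$, where
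\[
P_\delta(\xi)=\int_0^\xi\mathbf 1_{\{|F|<L\}}\sqrt{S_\delta'}\dd\xi' .
\]
These functions converge uniformly to a positive multiple of the truncation of $F$ at $\pm L$. Weak lower semicontinuity gives \eqref{eq:tanaka}.

\textbf{Step 2: intervals on which the gradient is small.} The continuous function $f(t)$ has a zero, because $\int v\dd x=0$. So either $|f|<L$ on all of $\OO$, or
\[
L\le\int_{\{|f|<L\}}|f_x|\dd x\le\big|\{|f|<L\}\big|+\int_{\{|f|<L\}}f_x^2\dd x .
\]
For $L\le\pi$ this gives $TL/2\le m(L)+Q(L)\le c\,m(2L)$. Thus $m(L)\ge cL$ for small $L$. Consequently there are arbitrarily small $L$ with $m(4L)\le8m(L)$. Fix such an $L$.

Divide $\OO$ into equal intervals of length between $\theta L/2$ and $\theta L$, with $\theta$ to be chosen. Call an interval \emph{good} at time $s$ if $|f(s)|<2L$ on it. Suppose that an interval $I$ meets $\{|f(s)|<L\}$ but is not good. The Cauchy--Schwarz inequality gives
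\[
|I|\le\theta^2\int_{I\cap\{|f|<2L\}}f_x^2\dd x .
\]
The expected total length of such intervals, integrated in time, is therefore at most $\theta^2Q(2L)\le c\theta^2m(L)$. We fix $\theta$, independently of $L$, so that this is at most $m(L)/2$. Then
\begin{equation}\label{eq:good}
\E\int_0^{T/2}\#\{\text{intervals good at time }s\}\dd s\ge\frac{m(L)}{2\theta L}\ge c .
\end{equation}

\textbf{Step 3: the noise moves the gradient on a good interval.} Put $a=L^{2/p}$ and $\sigma=a^2$, and write $\E_s=\E[\,\cdot\mid\F_s]$. We work on the $\F_s$-measurable event that a given interval $I$ is good at time $s$.

The functions $g_1'$ and $g_2'$ have no common zero. So for small $L$ there is $k$ with $|g_k'|\ge c$ on $I$. Choose $\Xi\in C_c^\infty(I)$ with $0\le\Xi\le1$, $\int\Xi\ge cL$ and $|\Xi''|\le cL^{-2}$. Test the equation on $[s,s+\sigma]$ with $-\Xi'$, multiply by $Z=(\beta_k(s+\sigma)-\beta_k(s))/a$, and apply $\E_s$. As $\E_sZ=0$, we obtain
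\[
cLa\le\E_s\Big[|Z|\int_I|v(s+\sigma)-v(s)|\Big]+L^{-2}\int_s^{s+\sigma}\E_s\Big[|Z|\int_I|S(v(t))-S(v(s))|\Big]\dd t .
\]
Let $b=|f(t)-f(s)|/L$. Since $|f(s)|<2L$ on $I$ and $2/p'<1$,
\[
|v(t)-v(s)|\le ca\,(b+b^{2/p}),\qquad|S(v(t))-S(v(s))|\le c\,\frac{L^2}a\,b^{2/p'}.
\]
Put $y(t)=L^{-3}\E_s\int_I|f(t)-f(s)|^2\dd x$, and let $\overline y$ be its mean over $[s,s+\sigma]$. H\"older's inequality gives
\[
c\le y(s+\sigma)^{1/2}+y(s+\sigma)^{1/p}+\overline y^{\,1/p'},
\]
and so $y(s+\sigma)+\overline y\ge c$. Sum over the good intervals, take expectations and integrate in $s$. By \eqref{eq:good},
\[
\Gamma(\sigma)+\frac1\sigma\int_0^\sigma\Gamma(\sigma')\dd\sigma'\ge cL^3=c\,\sigma^{3p/4}
\]
for arbitrarily small $\sigma$. This proves the first assertion. The second follows because \eqref{eq:regt} implies $\Gamma(\sigma)\le c\sigma^{2\alpha}$.
\end{proof}

\begin{remark}
Let $\alpha<\frac12$, and suppose that piecewise constant approximations on the dyadic grids have time-integrated error $O(\tau^{2\alpha})$. The difference of two consecutive approximations of $F(\nabla u)$ has norm $O(2^{-i\alpha})$ at level $i$. A shift by $\sigma$ changes it by $O(2^{-i\alpha}\min\{1,2^i\sigma\}^{1/2})$. Summation gives $\Gamma(\sigma)\le c\sigma^{2\alpha}$. Hence, for $p<\frac43$, the right-hand side of \eqref{eq:main} cannot be replaced by $c(h^2+\tau)$ even for these analytic data.
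\end{remark}

\end{document}
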